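# The Brunn–Minkowski inequality for all nonlocal perimeters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $n$-th root of every translation-invariant nonlocal perimeter is concave under Minkowski addition of convex bodies in $\mathbb R^n$. The kernel may be any nonnegative measure for which the perimeter is finite; no symmetry, homogeneity, monotonicity or regularity is assumed. Under mild conditions on the support of the kernel, sharp in the plane, we prove strictness and solve the associated Minkowski problem with uniqueness. In particular, anisotropic fractional area measures determine convex bodies up to translation.

## 1. Introduction

Throughout, $n\ge2$, a convex body is a compact convex set with interior points, and $|K|$ denotes volume in the appropriate dimension. Call a nonzero Borel measure $\nu$ on $\mathbb R^n\setminus\{0\}$ *admissible* if $\int\min(1,|z|)\,d\nu<\infty$. For $\tau>0$ put
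$$
P_\nu(K,\tau)=\int |K\setminus(K+\tau z)|\,d\nu(z),\qquad P_\nu(K)=P_\nu(K,1).
$$
When $d\nu=J\,dz$, this is the nonlocal perimeter [MRT]
$$
P_J(K)=\int_K\int_{\mathbb R^n\setminus K}J(x-y)\,dy\,dx .
$$
The kernel $|z|^{-n-s}$, $0<s<1$, gives the fractional perimeter [CRS]. Replacing $|z|$ by another norm gives Ludwig's anisotropic fractional perimeter [Lud]. The heat kernel gives the heat lost by $K$ in a given time.

We ask which nonlocal perimeters satisfy a Brunn–Minkowski inequality, and whether their first variations determine the body.

### Previous results

Volume and surface area are limiting cases. Both satisfy Brunn–Minkowski inequalities, the latter by the Alexandrov–Fenchel inequality [Sch].

Lutwak, Xi, Yang and Zhang [LXYZ] proved existence in the Minkowski problem for the chord integrals $I_q$ and asked about uniqueness. For $0<q<1$ these are the Euclidean fractional perimeters. The survey [HYZ] calls uniqueness a major problem and links it to a Brunn–Minkowski inequality.

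The strongest previous result I know of is due to Liu, Lu and Sun [LLS]. For $J=|z|^{-n-s}$ they prove the Brunn–Minkowski inequality with its equality cases, uniqueness in the Minkowski problem, and a Urysohn inequality. They also treat other chord integrals; see [Ch] as well. For the same kernel, balls are known to be maximizers at fixed perimeter [FI, LYYYZ, Ba].

For anisotropic fractional perimeters, Cai [Cai] proved existence in the Minkowski problem. To my knowledge, uniqueness there was open, as was the Brunn–Minkowski inequality for anisotropic or non-homogeneous kernels.

### New results

**Theorem 1.** *For every admissible $\nu$, all convex bodies $K,L$ and all $\sigma,\tau>0$,*
$$
P_\nu(K+L,\sigma+\tau)^{1/n}\ge P_\nu(K,\sigma)^{1/n}+P_\nu(L,\tau)^{1/n}. \tag{1}
$$
*In particular, for $0\le\lambda\le1$,*
$$
P_\nu((1-\lambda)K+\lambda L)^{1/n}\ge(1-\lambda)P_\nu(K)^{1/n}+\lambda P_\nu(L)^{1/n}. \tag{2}
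$$

For finite $\nu$ the exponent in (2) cannot be increased, since $a^{-n}P_\nu(aK)\to\nu(\mathbb R^n\setminus\{0\})|K|$ as $a\to0$.

For strictness we use either of two conditions:

- **(U)** $\operatorname{supp}\nu$ is unbounded.
- **(N)** $n\ge3$ and $\operatorname{supp}\nu$ contains a punctured neighbourhood of $0$.

**Theorem 2.** *Assume (U) or (N). If convex bodies $K,L$ satisfy $P_\nu(K)=P_\nu(L)=P_\nu(\frac{K+L}2)$, then they are translates. For $n=2$ this fails for every $\nu$ with bounded support.*

For $d\nu=J\,dz$ and $x\in\partial K$, let
$$
H_J(x)=\int\big(1-\mathbf 1_K(x+z)-\mathbf 1_K(x-z)\big)J(z)\,dz .
$$
By convexity the integrand is nonnegative for almost every $z$. For even $J$ this is the usual nonlocal mean curvature. Let $S_J(K,\cdot)$ be the image of $H_J\,d\mathcal H^{n-1}|_{\partial K}$ under the Gauss map. It is the first variation of $P_J$ (Lemma 9).

**Theorem 3.** *Let $J\,dz$ be admissible, let $p>0$, and let $\mu$ be a finite Borel measure on $S^{n-1}$. There are a convex body $K$ and $c>0$ with*
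$$
P_J(K)=p,\qquad S_J(K,\cdot)=c\mu
$$
*if and only if $\int\theta\,d\mu(\theta)=0$ and $\mu$ is not concentrated on a great subsphere. Under (U) or (N), $K$ is unique up to translation.*

*If $J$ is homogeneous of degree $-n-s$ with $0<s<1$, then for each such $\mu$ the equation $S_J(K,\cdot)=\mu$ has exactly one solution up to translation.*

Cai's anisotropic fractional area measure is a constant multiple of this first variation [Cai, §3]. So the last assertion settles uniqueness in that problem.

**Corollary 4.** *Let $K,L$ be convex bodies.*

*(i) Let $d\nu=r^{-1-s}\,dr\,d\pi(u)$ in polar coordinates, where $0<s<1$ and $\pi$ is any nonzero finite measure on $S^{n-1}$. Then*
$$
P_\nu(K+L)^{\frac1{n-s}}\ge P_\nu(K)^{\frac1{n-s}}+P_\nu(L)^{\frac1{n-s}},
$$
*with equality if and only if $K$ and $L$ are homothetic.*

*(ii) For $0<\alpha\le2$, let $Q_t(K)=\int_{\mathbb R^n\setminus K}e^{-t(-\Delta)^{\alpha/2}}\mathbf 1_K$ be the heat loss. Then $Q_{\tau^\alpha}(K)^{1/n}$ is jointly concave in $(K,\tau)$.*

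*(iii) Let $\nu$ be admissible and rotation invariant, and let $B_K$ be a ball with the mean width of $K$. Then $P_\nu(K)\le P_\nu(B_K)$. Under (U) or (N), equality holds only for balls.*

**Corollary 5.** *Let $J\ge0$ be a nonzero, radial, integrable function on $\mathbb R^2$ with $\int|z|J\,dz\le2$. For every prescribed area, the disk is the unique minimizer, up to translation, of*
$$
\mathcal H^1(\partial\Omega)+\int_\Omega\int_\Omega J(x-y)\,dx\,dy
$$
*among bounded connected open sets with $C^1$ boundary.*

Merlet and Pegon [MP] proved minimality of the disk for large areas, under a weaker moment bound and further hypotheses on $J$.

### Method

Corollaries 4(iii) and 5 use the idea of Muratov, Novaga and Ruffini [MNR]. In the plane, perimeter is linear under Minkowski addition while their nonlocal term is concave, and Hadwiger's rotation means then turn a convex set into a disk (see also [BFL]). They note that their technique is confined to two dimensions and to one kernel.

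A planar pairing of a linear and a concave quantity also appears in our proof of the concavity itself. For a kernel with two atoms in the plane, the perimeter is touched from above by a product of a linear and a concave functional. Slicing carries this to $\mathbb R^n$, because two vectors always lie in a plane. Finally, two atoms suffice, because the normalization $P_\nu(K)=P_\nu(L)$ is a single linear constraint on $\nu$. This last step is in the spirit of localization [LS, FG], applied here to the kernel.

## 2. Preliminaries

We quote the following classical results.

**(BM)** If convex bodies $K$, $L$ and $\frac{K+L}2$ have equal volumes, then $K$ and $L$ are translates [Sch, §7.1]. For $n\ge3$ the same holds with surface area in place of volume [Sch, §§7.4, 7.6].

**(PL)** Let $0<\lambda<1$, and let $f_0,f_1,f\ge0$ be integrable on $\mathbb R^d$, with $f((1-\lambda)x+\lambda y)\ge f_0(x)^{1-\lambda}f_1(y)^\lambda$ for all $x,y$. Then $\int f\ge(\int f_0)^{1-\lambda}(\int f_1)^\lambda$ (Prékopa–Leindler). If all three integrals are equal and positive, then $f_1$ is almost everywhere a translate of $f_0$ [Dub].

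**(H)** For each convex body $K$, some sequence of rotation means $\frac1m(\rho_1K+\dots+\rho_mK)$ converges to a ball with the mean width of $K$ (Hadwiger; [Sch, §3.3]).

**(A)** For $g\in C(S^{n-1})$ let $[g]=\{x:x\cdot\theta\le g(\theta)\text{ for all }\theta\}$. If $[g]$ has interior points and $f\in C(S^{n-1})$, then
$$
\frac d{dt}\Big|_{t=0}|[g+tf]|=\int f\,dS([g],\cdot),
$$
where $S(K,\cdot)$ is the surface area measure (Aleksandrov; [Sch, §7.5]).

For $z\ne0$ write $u=z/|z|$ and
$$
F_z(K,\tau)=|K\setminus(K+\tau z)|,\qquad F_z(K)=F_z(K,1).
$$
For $y\in u^\perp$ let $X_K(y)$ be the length of $K\cap(y+\mathbb Ru)$. For compact convex $K$, Fubini's theorem gives
$$
F_z(K,\tau)=\int_{K|u^\perp}\min\{X_K(y),\tau|z|\}\,dy. \tag{3}
$$
Hence $F_z$ is monotone under inclusion, and
$$
F_z(K,\tau)\le\min\big\{|K|,\ \tau|z|\,\big|K|u^\perp\big|\big\},\qquad F_z(aK,a\tau)=a^nF_z(K,\tau).
$$
It also follows that
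$$
a^{n-1}F_z(K)\le F_z(aK)\le a^nF_z(K)\qquad(a\ge1). \tag{4}
$$

Hausdorff convergence of compact convex sets implies $L^1$ convergence of their indicators. So $F_z(K,\tau)$ is continuous in $(z,K,\tau)$, and $P_\nu$ is continuous on compact convex sets by dominated convergence. It is positive exactly on convex bodies.

Given pairs $\mathbf K_i=(K_i,\tau_i)$, $i=0,1$, write $\mathbf K_\lambda=(K_\lambda,\tau_\lambda)=(1-\lambda)\mathbf K_0+\lambda\mathbf K_1$. Adding parallel chords gives
$$
X_{K_\lambda}((1-\lambda)y_0+\lambda y_1)\ge(1-\lambda)X_{K_0}(y_0)+\lambda X_{K_1}(y_1),\qquad y_i\in K_i|u^\perp. \tag{5}
$$

## 3. Proof of Theorem 1

### Two atoms in the plane

Let $n=2$. Identify $K|z^\perp$ with an interval $[e_z(K),\,e_z(K)+w_z(K)]$. Both the endpoint $e_z$ and the width $w_z$ are Minkowski linear. Let
$$
U_z=\{(K,\tau):\tau z\in\operatorname{int}(K-K)\}.
$$
Thus $(K,\tau)\in U_z$ means that $K$ has a chord parallel to $z$ that is longer than $\tau|z|$. The set $U_z$ is open and convex.

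**Lemma 6.** *On pairs $(K,\tau)$ with $K$ a planar convex body:*

*(a) $F_z(K,\tau)/w_z(K)$ and $|K|/w_z(K)$ are concave.*

*(b) $F_z(K,\tau)/\tau$ is concave on $U_z$.*

*(c) $F_z(K,\tau)\le|K|$, with equality outside $U_z$.*

The assertion about area in (a) is Bonnesen's.

*Proof.* (a) For $0\le t\le1$ let $c_t(K)=X_K(e_z(K)+tw_z(K))$. By (5) and the linearity of $e_z$ and $w_z$, each $c_t$ is concave. Now use
$$
\frac{|K|}{w_z(K)}=\int_0^1c_t(K)\,dt,\qquad \frac{F_z(K,\tau)}{w_z(K)}=\int_0^1\min\{c_t(K),\tau|z|\}\,dt.
$$

(b) For $0<t\le1$ let $I_t(K,\tau)=\{y:X_K(y)\ge t\tau|z|\}$. On $U_z$ this is a nonempty interval. By (5),
$$
I_t(\mathbf K_\lambda)\supset(1-\lambda)I_t(\mathbf K_0)+\lambda I_t(\mathbf K_1),
$$
so its length is concave on $U_z$. By (3) and the layer-cake formula, $F_z/\tau=|z|\int_0^1|I_t|\,dt$.

(c) This is immediate from (3). ∎

**Lemma 7.** *Let $n=2$ and $G=aF_z+bF_{z'}$ with $a,b\ge0$. Then $h(\lambda)=G(\mathbf K_\lambda)^{1/2}$ is concave on $[0,1]$.*

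*Proof.* We first show that near each $\lambda_0\in(0,1)$ there is a concave function $\tilde h\ge h$ with $\tilde h(\lambda_0)=h(\lambda_0)$. Recall that the geometric mean of two nonnegative concave functions is concave.

Suppose $\mathbf K_{\lambda_0}\in U_z\cap U_{z'}$. This persists for $\lambda$ near $\lambda_0$. There $G=\tau\cdot(G/\tau)$ is a linear function times a concave one, by Lemma 6(b). Take $\tilde h=h$.

Otherwise we may assume $\mathbf K_{\lambda_0}\notin U_{z'}$. Put $\tilde G(K,\tau)=aF_z(K,\tau)+b|K|$. By Lemma 6(c), $\tilde G\ge G$, with equality at $\mathbf K_{\lambda_0}$. By Lemma 6(a), $\tilde G=w_z\cdot(\tilde G/w_z)$ is again a linear function times a concave one. Take $\tilde h(\lambda)=\tilde G(\mathbf K_\lambda)^{1/2}$.

Now suppose that the continuous function $h$ is not concave. Then there are a closed subinterval and an affine function $\ell$ such that $h-\ell$ vanishes at both endpoints and has a negative minimum. Let $\lambda_0$ be the leftmost minimum point. The concave function $\tilde h-\ell$ has a local minimum at $\lambda_0$, so it is constant near $\lambda_0$. Since $h\le\tilde h$, the function $h-\ell$ also attains its minimum to the left of $\lambda_0$, a contradiction. ∎

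### Two atoms in $\mathbb R^n$

**Lemma 8.** *For every $n\ge2$, every $G=aF_z+bF_{z'}$ with $a,b\ge0$, and $0<\lambda<1$,*
$$
G(\mathbf K_\lambda)\ge G(\mathbf K_0)^{1-\lambda}G(\mathbf K_1)^\lambda .
$$

*Proof.* For $n=2$ this follows from Lemma 7. For $n\ge3$, choose a two-dimensional subspace $\Pi$ containing $z$ and $z'$. For $y\in\Pi^\perp$ put $K^y=(K-y)\cap\Pi$. For $t\in\{0,\lambda,1\}$ let $g_t(y)=G(K_t^y,\tau_t)$, computed in $\Pi$. Translations along $z$ and $z'$ preserve each plane $y+\Pi$, so
$$
G(\mathbf K_t)=\int_{\Pi^\perp}g_t(y)\,dy .
$$
If $g_0(y_0)g_1(y_1)>0$, then $K_0^{y_0}$ and $K_1^{y_1}$ are planar convex bodies. With $y_\lambda=(1-\lambda)y_0+\lambda y_1$ we have
$$
K_\lambda^{y_\lambda}\supset(1-\lambda)K_0^{y_0}+\lambda K_1^{y_1}.
$$
Monotonicity and the planar case give $g_\lambda(y_\lambda)\ge g_0(y_0)^{1-\lambda}g_1(y_1)^\lambda$. This is trivial when the right side vanishes. Apply (PL). ∎

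### From two atoms to every kernel

Suppose first that $P_\nu(\mathbf K_0)=P_\nu(\mathbf K_1)$, and fix $0<\lambda<1$. Define the $\nu$-integrable functions
$$
D(z)=F_z(\mathbf K_1)-F_z(\mathbf K_0),\qquad
E(z)=F_z(\mathbf K_\lambda)-(1-\lambda)F_z(\mathbf K_0)-\lambda F_z(\mathbf K_1). \tag{6}
$$
Then $\int D\,d\nu=0$. We claim that $\int E\,d\nu\ge0$.

If $a,b\ge0$ and $aD(z)+bD(z')=0$, then $aF_z+bF_{z'}$ takes equal values at $\mathbf K_0$ and $\mathbf K_1$. Lemma 8 then gives $aE(z)+bE(z')\ge0$. In particular, $E\ge0$ on $\{D=0\}$. With $Z_\pm=\{\pm D>0\}$, we also get
$$
|D(z')|\,E(z)+D(z)\,E(z')\ge0\qquad(z\in Z_+,\ z'\in Z_-). \tag{7}
$$
Let $m=\int_{Z_+}D\,d\nu=\int_{Z_-}|D|\,d\nu$. If $m=0$, both $Z_\pm$ are null and the claim follows. If $m>0$, integrate (7) over $Z_+\times Z_-$ with respect to $\nu\otimes\nu$. This gives $m\int_{Z_+\cup Z_-}E\,d\nu\ge0$, and the claim follows again.

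We have shown that
$$
P_\nu(\mathbf K_0)=P_\nu(\mathbf K_1)\quad\Longrightarrow\quad P_\nu(\mathbf K_\lambda)\ge P_\nu(\mathbf K_0). \tag{8}
$$
For general pairs let $a=P_\nu(K,\sigma)^{1/n}$ and $b=P_\nu(L,\tau)^{1/n}$. Apply (8) to $\mathbf K_0=(K,\sigma)/a$ and $\mathbf K_1=(L,\tau)/b$, with $\lambda=b/(a+b)$. By $n$-homogeneity this is (1). Applying (1) to $(1-\lambda)(K,1)$ and $\lambda(L,1)$ gives (2). ∎

*Remark.* Take $\nu$ uniform on a sphere of radius $r$, divide $P_\nu$ by $r$, and let $r\to0$. This shows that surface area is log-concave under Minkowski addition. By homogeneity, its Brunn–Minkowski inequality follows, without the Alexandrov–Fenchel inequality.

## 4. Proof of Theorem 2

Write $K_0=K$ and $K_1=L$, and let $p$ be the common perimeter. Use (6) with $\tau_0=\tau_1=1$ and $\lambda=\frac12$. For a functional $T$ put $\Delta T=T(K_1)-T(K_0)$. Call $T$ *tight* if
$$
T(K_{1/2})=\tfrac12\big(T(K_0)+T(K_1)\big).
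$$
Linear combinations, integrals and pointwise limits of tight functionals are tight. A tight $T$ with $\Delta T=0$ takes the same value on $K_0$, $K_{1/2}$ and $K_1$.

**Step 1: $F_z$ is tight for every $z\in\operatorname{supp}\nu$.** For $|\varepsilon|<1$ the measure $\nu_\varepsilon=(1+\varepsilon\operatorname{sgn}E)\nu$ is admissible. By Theorem 1,
$$
P_{\nu_\varepsilon}(K_{1/2})^2-P_{\nu_\varepsilon}(K_0)P_{\nu_\varepsilon}(K_1)\ge0,
$$
with equality at $\varepsilon=0$. The derivative at $0$ is $2p\int|E|\,d\nu$, and it must vanish. Since $E$ is continuous, $E=0$ on $\operatorname{supp}\nu$.

**Step 2: rigidity in one direction.** Fix $u\in S^{n-1}$. Let $\psi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing, and positive on $(0,\infty)$. Suppose that $T(M)=\int_{M|u^\perp}\psi(X_M)$ is tight and that $\Delta T=0$.

By (5), the functions $f_t=\psi(X_{K_t})\mathbf 1_{K_t|u^\perp}$, $t\in\{0,\frac12,1\}$, satisfy the hypothesis of (PL). Their integrals are equal. Hence $f_1$ is almost everywhere a translate of $f_0$.

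**Step 3: case (U).** For large $|z|$, $F_z$ equals the volume $V$ on all three bodies. So $V$ is tight. By (BM), it suffices to show $\Delta V=0$.

Suppose otherwise, say $\Delta V>0$. Then $D>0$ on a set of positive $\nu$-measure. Since $\int D\,d\nu=0$, there is $z\in\operatorname{supp}\nu$ with $D(z)<0$. Choose $\varepsilon>0$ with $\Delta(F_z+\varepsilon V)=0$. Apply Step 2 with $u=z/|z|$ and
$$
\psi(t)=\min\{t,|z|\}+\varepsilon t .
$$
This $\psi$ is injective and $\psi(0)=0$, so $X_{K_1}$ is almost everywhere a translate of $X_{K_0}$. Integrating gives $\Delta V=0$, a contradiction.

**Step 4: case (N).** For every $u$, the projection volume
$$
A_u(M)=\big|M|u^\perp\big|=\lim_{r\downarrow0}F_{ru}(M)/r
$$
is tight. By Cauchy's formula, so is the surface area $S$.

We claim that $\Delta A_u=0$ for some $u$. Otherwise, by continuity, we may assume $\Delta A_u>0$ for all $u$. Choose $z\in\operatorname{supp}\nu$ with $D(z)\le0$, put $u=z/|z|$, and choose $\varepsilon\ge0$ with $\Delta(F_z+\varepsilon A_u)=0$. Step 2, with $\psi(t)=\min\{t,|z|\}+\varepsilon$, shows that $\{f_0>0\}$ and $\{f_1>0\}$ have equal measure. This says $\Delta A_u=0$, a contradiction.

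Fix $u$ with $\Delta A_u=0$. By (BM) in $u^\perp$, the projections of $K_0$, $K_{1/2}$ and $K_1$ are translates. Let $\beta>0$ be their common $(n-2)$-dimensional boundary measure, and let $I=[0,u]$. Then
$$
S(K_j+tI)=S(K_j)+t\beta\qquad(t\ge0,\ j=0,\tfrac12,1).
$$
We may assume $\Delta S\ge0$; put $t=\Delta S/\beta$. Since $S$ is tight, the bodies $K_0+tI$, $K_1$ and their midpoint $K_{1/2}+\frac t2I$ have equal surface areas. By (BM), $K_1$ is a translate of $K_0+tI$.

Monotonicity now gives $D\ge0$, so $D=0$ on $\operatorname{supp}\nu$. Hence $\Delta A_v=0$ for all $v$. Therefore $\Delta S=0$ and $t=0$, as required.

**Step 5: sharpness in the plane.** Suppose that $n=2$ and $|z|\le R$ on $\operatorname{supp}\nu$. For $a,b>R$,
$$
P_\nu([0,a]\times[0,b])=a\int|z_2|\,d\nu+b\int|z_1|\,d\nu-\int|z_1z_2|\,d\nu .
$$
This is affine in $(a,b)$. So it is constant along a Minkowski segment of rectangles that are not translates of each other. ∎

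## 5. The Minkowski problem

We follow Aleksandrov's variational scheme. Let $h_K$ be the support function of $K$, and let $n_K$ be its outer unit normal.

**Lemma 9.** *The measure $S_J(K,\cdot)$ is finite and nonzero. For $f\in C(S^{n-1})$ and $K^t=[h_K+tf]$,*
$$
\frac d{dt}\Big|_{t=0}P_J(K^t)=\int f\,dS_J(K,\cdot).
$$

*Proof.* Assume $0\in\operatorname{int}K$. Almost every $z$ satisfies $z\notin\partial(K-K)$ and, by Fubini's theorem, $S(K,S^{n-1}\cap z^\perp)=0$. For such $z$ we claim that
$$
\frac d{dt}\Big|_{t=0}F_z(K^t)=\int_{\partial K}f(n_K(x))\big(1-\mathbf 1_K(x+z)-\mathbf 1_K(x-z)\big)\,d\mathcal H^{n-1}(x). \tag{9}
$$
If $z\notin K-K$, then $F_z(K^t)=|K^t|$ for small $t$, and (9) is (A).

Otherwise $C=K\cap(K+z)$ is a convex body, and
$$
K^t\cap(K^t+z)=[g+tf],\qquad g(\theta)=h_K(\theta)+\min\{0,z\cdot\theta\}.
$$
By (A), the left side of (9) equals $\int f\,dS(K,\cdot)-\int f\,dS(C,\cdot)$. A regular boundary point of $C$ with normal $\theta$ lies on $\partial K$ or on $\partial K+z$, with the same normal. So, up to null sets:

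- the part of $\partial C$ where $\theta\cdot z>0$ is $\{x\in\partial K:n_K(x)\cdot z>0,\ x-z\in K\}$;
- the part where $\theta\cdot z<0$ is $z+\{x\in\partial K:n_K(x)\cdot z<0,\ x+z\in K\}$;
- the part where $\theta\cdot z=0$ is null.

Moreover, $x+z\notin K$ when $n_K(x)\cdot z>0$, and $x-z\notin K$ when $n_K(x)\cdot z<0$. This proves (9).

For small $t$ we have $(1-c|t|)K\subset K^t\subset(1+c|t|)K$. Monotonicity and (4) give
$$
|F_z(K^t)-F_z(K)|\le c'|t|\,F_z(K),
$$
with $c'$ independent of $z$. We may therefore differentiate under the integral defining $P_J$. Taking $f=1$ and using Tonelli's theorem shows that $S_J(K,\cdot)$ is finite. Fubini's theorem then gives the formula for every $f$. Finally, $f=h_K$ and (4) give $\int h_K\,dS_J(K,\cdot)\ge(n-1)P_J(K)>0$. ∎

### Proof of Theorem 3

*Necessity.* Translation invariance and Lemma 9 with linear $f$ give $\int\theta\,dS_J(K,\theta)=0$.

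Suppose that $S_J(K,\cdot)$ is concentrated on $e^\perp$. By Lemma 9 and (2), the function $t\mapsto P_J(K+t[0,e])^{1/n}$ is concave on $[0,\infty)$ with zero derivative at $0$. Hence it is bounded. But if $z$ is not parallel to $e$, then for large $t$ the body $K+t[0,e]$ contains arbitrarily many translates of $K$ with disjoint projections on $z^\perp$. By (3), $F_z(K+t[0,e])\uparrow\infty$. Monotone convergence gives a contradiction.

*Existence.* The functional $\Lambda(K)=\int h_K\,d\mu$ is translation invariant. The assumptions on $\mu$ give $\int(x\cdot\theta)_+\,d\mu\ge c_0|x|$ for some $c_0>0$. Hence $\Lambda(K)\ge c_0\operatorname{diam}K$.

The class of compact convex sets with $P_J\ge p$ is closed, and it is nonempty by (4). By Blaschke's selection theorem, $\Lambda$ has a minimizer $K$ in this class. Since $P_J(K)>0$, it is a convex body. Also $P_J(K)=p$, for otherwise we could shrink $K$.

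If $\int f\,dS_J(K,\cdot)>0$, then $K^t$ belongs to the class for small $t>0$. Thus
$$
\Lambda(K)\le\Lambda(K^t)\le\Lambda(K)+t\int f\,d\mu,
$$
so $\int f\,d\mu\ge0$. Applying this to $\pm f+\varepsilon$ shows that $\int f\,dS_J(K,\cdot)=0$ implies $\int f\,d\mu=0$. The two nonzero positive measures are therefore proportional.

*Uniqueness.* Let $K_0,K_1$ be solutions with constants $c_0,c_1>0$, and let $\phi(\lambda)=P_J(K_\lambda)$. By (2), $\phi\ge p=\phi(0)=\phi(1)$. Lemma 9 gives
$$
0\le\phi'(0)=c_0\big(\Lambda(K_1)-\Lambda(K_0)\big),\qquad
0\ge\phi'(1)=c_1\big(\Lambda(K_1)-\Lambda(K_0)\big).
$$
Hence $\phi'(0)=0$. Concavity of $\phi^{1/n}$ then gives $\phi\le p$, so $\phi\equiv p$. By Theorem 2, $K_0$ and $K_1$ are translates.

*Homogeneous kernels.* Here (U) holds, and $S_J(aK,\cdot)=a^{n-1-s}S_J(K,\cdot)$ with $n-1-s>0$. A dilation therefore makes $c=1$.

Suppose $S_J(K,\cdot)=S_J(L,\cdot)$, and choose $a$ with $P_J(aL)=P_J(K)$. By the uniqueness just proved, $aL$ is a translate of $K$. Hence $a^{n-1-s}=1$, so $a=1$. ∎

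## 6. Proofs of the corollaries

### Proof of Corollary 4

(i) Here $P_\nu(aK)=a^{n-s}P_\nu(K)$. Put $a=P_\nu(K)^{1/(n-s)}$ and $b=P_\nu(L)^{1/(n-s)}$. Applying (2) to $K/a$ and $L/b$, with $\lambda=b/(a+b)$, gives the inequality.

If equality holds, concavity forces $P_\nu\equiv1$ on the Minkowski segment from $K/a$ to $L/b$. Since (U) holds, these bodies are translates by Theorem 2. The converse follows from homogeneity.

(ii) Let $\nu$ be the heat kernel at time $1$. By scaling, $Q_{\tau^\alpha}(K)=P_\nu(K,\tau)$. Apply (1).

(iii) By (2) and rotation invariance, every rotation mean $M$ of $K$ satisfies $P_\nu(M)\ge P_\nu(K)$. By (H) and continuity, $P_\nu(B_K)\ge P_\nu(K)$.

Suppose that equality holds, and put the centroid of $K$ at the origin. Mean width is Minkowski linear, so for every rotation $\rho$,
$$
P_\nu(K)\le P_\nu\Big(\frac{K+\rho K}2\Big)\le P_\nu(B_K)=P_\nu(K).
$$
By Theorem 2, $\rho K$ is a translate of $K$. Their centroids agree, so $\rho K=K$. Thus $K$ is a ball. ∎

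### Proof of Corollary 5

As in [MNR], we first convexify and then pass to the disk with the same perimeter. Convexification is also used for this energy in [MP].

Write $L(\Omega)=\mathcal H^1(\partial\Omega)$ and $m_1=\int|z|J\,dz\le2$. Since
$$
\int_\Omega\int_\Omega J(x-y)\,dx\,dy=\|J\|_{L^1}|\Omega|-P_J(\Omega),
$$
we must minimize $\mathcal E=L-P_J$ at fixed area $\pi R_0^2$.

Let $K$ be the closed convex hull of $\Omega$. Since $\Omega$ is connected, almost every line meeting $K$ meets $\Omega$ in a finite number $N\ge1$ of intervals. On such a line parallel to $z$, the set $\Omega\setminus(\Omega+z)$ has length at most $\min\{X_K,|z|\}+(N-1)|z|$. By Crofton's formula, the average over directions of $\int_{K|z^\perp}(N-1)\,dy$ is $(L(\Omega)-L(K))/\pi\ge0$. Therefore
$$
P_J(\Omega)\le P_J(K)+\frac{m_1}{\pi}\big(L(\Omega)-L(K)\big),
$$
and so $\mathcal E(\Omega)\ge\mathcal E(K)$.

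Let $R=L(K)/2\pi$, and let $B_R$ be the disk of radius $R$. It has the mean width of $K$, so $\mathcal E(K)\ge\mathcal E(B_R)$ by Corollary 4(iii). The isoperimetric inequality gives $R\ge R_0$, with equality only if $\Omega$ is a disk.

It remains to show that $\mathcal E(B_R)$ is strictly increasing in $R$. We have
$$
\frac d{dR}F_z(B_R)=
\begin{cases}
2\pi R,&2R\le|z|,\\[2pt]
4R\arcsin\dfrac{|z|}{2R},&2R\ge|z|.
\end{cases}
$$
This is at most $\pi|z|$, with equality only when $|z|=2R$. Hence $\frac d{dR}\mathcal E(B_R)>2\pi-\pi m_1\ge0$. ∎
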